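\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Endpoint estimates for the Gaussian Riesz transform]
{Endpoint estimates for the Gaussian Riesz transform\\ from $L^1$ contractivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bruno's theorem that the Riesz transform of the
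Ornstein--Uhlenbeck operator maps the atomic Hardy space $X^1(\gamma)$
boundedly into $L^1(\gamma)$. Kernel estimates are replaced by the
contractivity of a Poisson semigroup on $L^1(\gamma)$, and the resulting bound
is $2\sqrt2$ in every dimension. The same lemma gives a brief derivation of the
weak type $(1,1)$ by the obstacle method.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be the probability measure on $\R^n$ with density
$\pi^{-n/2}e^{-|x|^2}$. The Ornstein--Uhlenbeck operator $\Ls$ is the
self-adjoint operator on $L^2(\gamma)$ obtained by closing
\[
-\tfrac12\Delta+x\cdot\nabla
\]
on $C_c^\infty(\R^n)$. We study its Riesz transform $R=\nabla\Ls^{-1/2}$, which
is bounded on $L^p(\gamma)$ for $1<p<\infty$ but not for $p=1$. There are two
substitutes for the missing bound. The first enlarges the target space.

\begin{theorem}\label{thm:weak}
The operator $R$ extends continuously from $L^2(\gamma)$ to a map from
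$L^1(\gamma)$ to $L^{1,\infty}(\gamma)$, and
\begin{equation}\label{eq:weak}
\gamma(\{|Rf|>s\})\le \frac{2\sqrt2}{s}\,\|f\|_{L^1(\gamma)},
\qquad f\in L^1(\gamma),\quad s>0.
\end{equation}
\end{theorem}

With a constant depending on $n$, this goes back to Muckenhoupt~\cite{Mu} on
the line and to Fabes, Guti\'errez and Scotto~\cite{FGS} in general; later
proofs are in \cite{PS,Br}. In 2026 Ouyang, Spector and Stockdale~\cite{OSS}
obtained a dimension-free bound for the Euclidean Riesz transform from an
obstacle problem. For real $f$, inequality \eqref{eq:weak} was then proved by
their method, by Chen, Jiang, Li and Li~\cite{CJLL} as a case of an abstract
theorem and by Guti\'errez and Manfredi~\cite{GM} directly.

The second substitute shrinks the domain. The Hardy space $H^1(\gamma)$ of
Mauceri and Meda~\cite{MM} is too large for this purpose when $n\ge2$, as they
showed with Sj\"ogren~\cite{MMS}. Portal~\cite{Po} obtained a positive result
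for a space defined by maximal or square functions. Bruno~\cite{Br}, adapting
the atoms of Mauceri, Meda and Vallarino~\cite{MMV}, defined an atomic space
$X^1(\gamma)$ and proved that $R$ is bounded from it to $L^1(\gamma)$. Our main
purpose is to give a simpler proof of his theorem, in the following form.

\begin{theorem}\label{thm:hardy}
For every $n\ge1$ and every $f\in X^1(\gamma)$,
\[
\|Rf\|_{L^1(\gamma)}\le 2\sqrt2\,\|f\|_{X^1(\gamma)}.
\]
\end{theorem}

The earlier proofs known to us are the one in \cite{Br} and its extension to
higher orders by Berra, Dalmasso and Scotto~\cite{BDS}. For an atom $a$ on a
ball $B$, both use the doubling property of $\gamma$ on admissible balls to
control $Ra$ on $4B$. Outside $4B$ they estimate an explicit kernel, and they
compensate the resulting power of the radius by a lower bound for the first
Dirichlet eigenvalue of $B$. Their constants depend on $n$.

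None of these three steps is needed. We keep from \cite{Br} the fact that
$\Ls^{-1}a$ is supported in $\bar B$, and write
\[
Ra=(\Ls+I)^{1/2}v,\qquad v=\nabla\Ls^{-1}a.
\]
The semigroup generated by $-(\Ls+I)^{1/2}$ does not increase the $L^1(\gamma)$
norm of $v$. So the mass that it creates outside $\bar B$ is at most the mass
that it removes from $\bar B$. Differentiating at time zero gives
\begin{equation}\label{eq:outin}
\int_{\bar B^c}|Ra|\dd\gamma\le\int_{\bar B}|Ra|\dd\gamma,
\end{equation}
and the right-hand side is controlled by the $L^2$ bound. We have not found
this argument for atoms in the literature, although its tools are classical.

The rest of this section collects standard facts about $\Ls$.
Section~\ref{sec:hardy} proves Theorem~\ref{thm:hardy}. As in \cite{Br}, the
weak type $(1,1)$ is used to pass from atoms to their infinite sums. We prove
it in Section~\ref{sec:weak}, which takes from Section~\ref{sec:hardy} only
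Lemma~\ref{lem:key}.

\subsection{Hermite expansions and semigroups}\label{sec:prelim}
Functions take values in $\C$ or $\C^m$, and scalar operators act on each
component. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the
norm of $L^p(\gamma)$, and $(\cdot,\cdot)$ for the inner product of
$L^2(\gamma)$. See \cite{Sj} for background on Hermite expansions and on
Mehler's formula.

For $k=0,1,\dots$, let $\Pc_k$ be the orthogonal projection onto the span of
the Hermite polynomials of degree $k$. Then $\Ls=\sum_k k\Pc_k$ and
$\Pc_0f=\int f\dd\gamma$. For real $z$ and $\kappa>0$ set
\[
\Ls^z=\sum_{k\ge1}k^z\Pc_k,\qquad
A_\kappa=(\Ls+\kappa I)^{1/2}=\sum_{k\ge0}(k+\kappa)^{1/2}\Pc_k,
\]
with their natural domains. The operator $A_\kappa$ has domain
$\Dom(\Ls^{1/2})$ and a bounded inverse.

The components of $\nabla\Pc_ku$ lie in the range of $\Pc_{k-1}$ for $k\ge1$,
and integration by parts gives $\|\nabla\Pc_ku\|_2^2=2k\|\Pc_ku\|_2^2$. Hence
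each $u\in\Dom(\Ls^{1/2})$ has the weak gradient
$\nabla u=\sum_{k\ge1}\nabla\Pc_ku$, an orthogonal series in $L^2(\gamma)$.
Put $R_\kappa=\nabla A_\kappa^{-1}$. For $f\in L^2(\gamma)$ we have
\[
Rf=\sum_{k\ge1}k^{-1/2}\,\nabla\Pc_kf,\qquad
R_\kappa f=\sum_{k\ge1}(k+\kappa)^{-1/2}\,\nabla\Pc_kf,
\]
and therefore
\begin{equation}\label{eq:L2}
\|R_\kappa f\|_2\le\|Rf\|_2\le\sqrt2\,\|f\|_2,\qquad
\lim_{\kappa\to0}\|R_\kappa f-Rf\|_2=0.
\end{equation}
Since $A_1$ multiplies $\nabla\Pc_kf$ by $k^{1/2}$, we also have
$\nabla\Ls^{-1}f\in\Dom(A_1)$ and
\begin{equation}\label{eq:comm}
Rf=A_1\nabla\Ls^{-1}f,\qquad f\in L^2(\gamma).
\end{equation}
This commutation rule is familiar from the $L^p$ theory of Meyer~\cite{Me} and
Bakry~\cite{Ba}.

Mehler's formula
\[
e^{-t\Ls}v(x)=\int_{\R^n} v\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\dd\gamma(y)
\]
shows that $|e^{-t\Ls}v|\le e^{-t\Ls}|v|$, and $e^{-t\Ls}$ preserves integrals
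with respect to $\gamma$. Thus $\|e^{-t\Ls}v\|_1\le\|v\|_1$. The subordination
formula
\[
e^{-tA_\kappa}=\frac1{\sqrt\pi}\int_0^\infty
e^{-\frac{t^2}{4r}(\Ls+\kappa I)}\,\frac{e^{-r}}{\sqrt r}\dd r
\]
expresses $e^{-tA_\kappa}$ as an average of such contractions, so
\begin{equation}\label{eq:contr}
\|e^{-tA_\kappa}v\|_1\le\|v\|_1,\qquad v\in L^2(\gamma;\C^m),\quad t>0.
\end{equation}

\section{The Hardy space \texorpdfstring{$X^1(\gamma)$}{X1}}\label{sec:hardy}

We recall the definitions of \cite{Br}. A Euclidean ball $B$ with centre $c_B$
is \emph{admissible} if its radius is at most $\min(1,1/|c_B|)$.

\begin{definition}
The space $q^2(\bar B)$ consists of the restrictions to $\bar B$ of functions
$w\in L^2(\Omega)$, where $\Omega\supset\bar B$ is a bounded open set depending
on $w$, such that $\Ls w$ is constant on $\Omega$ in the sense of
distributions.
\end{definition}

\begin{definition}
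A function $a\in L^2(\gamma)$ supported in an admissible ball $B$ is an
\emph{$X^1$-atom} if
\begin{itemize}
\item[(i)] $\|a\|_2\le\gamma(B)^{-1/2}$;
\item[(ii)] $a$ is orthogonal to $q^2(\bar B)$ in $L^2(\bar B,\gamma)$.
\end{itemize}
The space $X^1(\gamma)$ consists of the sums $f=\sum_jc_ja_j$, where the $a_j$
are $X^1$-atoms and $\sum_j|c_j|<\infty$. The norm $\|f\|_{X^1(\gamma)}$ is the
infimum of $\sum_j|c_j|$ over these representations.
\end{definition}

Such sums converge in $L^1(\gamma)$, because (i) implies $\|a\|_1\le1$.

\subsection{The support of \texorpdfstring{$\Ls^{-1}a$}{the potential}}
The next statement is the qualitative part of \cite[Proposition~2.5]{Br}. The
duality proof is that of \cite{MMV}, which was carried over to $\Ls$ in
\cite[Section~2]{BDS}.

\begin{proposition}\label{prop:supp}
If $a$ is an $X^1$-atom associated with $B$, then $\Ls^{-1}a=0$ almost
everywhere outside $\bar B$.
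\end{proposition}

\begin{proof}
Let $\phi\in C_c^\infty(\bar B^c)$ and $w=\Ls^{-1}\phi$. The function
$\Ls w=\phi-\int\phi\dd\gamma$ is constant near $\bar B$, so
$w|_{\bar B}\in q^2(\bar B)$. By (ii), $(\Ls^{-1}a,\phi)=(a,w)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hardy}}
The following lemma is an integrated form of Kato's inequality~\cite{Ka}. It
expresses the accretivity of $A_\kappa$ in $L^1$, a property central to the
work of Brezis and Strauss~\cite{BS} on semilinear equations.

\begin{lemma}\label{lem:key}
Let $\kappa>0$ and let $v\in\Dom(A_\kappa)$ take values in $\C^m$. Put
$E=\{v\ne0\}$ and $\sigma=v/|v|$ on $E$. Then
\[
\int_{E^c}|A_\kappa v|\dd\gamma\le\Re\int_E A_\kappa v\cdot\bar\sigma\dd\gamma.
\]
\end{lemma}

\begin{proof}
Let $v_t=e^{-tA_\kappa}v$. Since $v=0$ on $E^c$, the contraction property
\eqref{eq:contr} gives
\[
\int_{E^c}|v-v_t|\dd\gamma=\|v_t\|_1-\int_E|v_t|\dd\gamma
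\le\int_E\big(|v|-|v_t|\big)\dd\gamma
\le\Re\int_E(v-v_t)\cdot\bar\sigma\dd\gamma.
\]
Divide by $t$ and let $t\to0^+$. The quotient $(v-v_t)/t$ tends to $A_\kappa v$
in $L^2(\gamma)$, hence in $L^1(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardy}]
Let $a$ be an $X^1$-atom associated with $B$, and let $v=\nabla\Ls^{-1}a$. By
Proposition~\ref{prop:supp}, the set $E=\{v\ne0\}$ is contained in $\bar B$ up
to a null set. By \eqref{eq:comm}, $Ra=A_1v$, so Lemma~\ref{lem:key} gives
$\int_{E^c}|Ra|\dd\gamma\le\int_E|Ra|\dd\gamma$, which implies
\eqref{eq:outin}. The Cauchy--Schwarz inequality, \eqref{eq:L2} and (i) now
yield
\[
\|Ra\|_1\le2\int_{\bar B}|Ra|\dd\gamma\le2\,\gamma(B)^{1/2}\|Ra\|_2\le2\sqrt2.
\]

Next let $f=\sum_jc_ja_j$ be an atomic decomposition, with partial sums $f_N$.
Since $f_N\to f$ in $L^1(\gamma)$, Theorem~\ref{thm:weak} shows that
$Rf_N\to Rf$ in measure. Fatou's lemma, along a subsequence converging almost
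everywhere, gives $\|Rf\|_1\le2\sqrt2\sum_j|c_j|$. Take the infimum over all
decompositions.
\end{proof}

\begin{remark}
Neither the admissibility nor the shape of $B$ played any role. The same proof
shows that
\[
\|Ra\|_1\le2\sqrt2\,\gamma(F)^{1/2}\|a\|_2
\]
whenever $a\in L^2(\gamma)$ and $\Ls^{-1}a$ vanishes outside a closed set $F$.
In particular, Theorem~\ref{thm:hardy} remains true if atoms are allowed on all
balls.
\end{remark}

\section{Weak type \texorpdfstring{$(1,1)$}{(1,1)}}\label{sec:weak}

The strategy of this section is due to Ouyang, Spector and
Stockdale~\cite{OSS}, and the use of a positive shift that is removed at the
end is taken from \cite{CJLL}. Decompositions like the one below are of
Brezis--Strauss type~\cite{BS}; for complex or vector-valued data see also
\cite{He,BSD}. We claim no novelty for the method or for
Theorem~\ref{thm:weak}.

The construction is shorter than that of \cite{GM}, where one minimizes over
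nonnegative potentials in $\Dom(\Ls^{1/4})$ and proves a Lewy--Stampacchia
estimate to place the minimizer in $\Dom(\Ls^{1/2})$. We minimize over the
bounded part instead, as in the energy formulation of partial
balayage~\cite{Gu}. The potential then lies in $\Dom(\Ls^{1/2})$ by definition,
Lemma~\ref{lem:key} supplies the $L^1$ bound, and $f$ need not be split into
nonnegative pieces.

\subsection{The obstacle decomposition}

\begin{proposition}\label{prop:dec}
Let $\kappa,\lambda>0$ and $f\in L^2(\gamma)$. Then $f=g+A_\kappa u$ for some
$u\in\Dom(A_\kappa)$ and $g\in L^2(\gamma)$ satisfying
\[
|g|\le\lambda,\qquad |g|=\lambda\ \text{ on }\{u\ne0\},\qquad
\|g\|_1\le\|f\|_1.
\]
\end{proposition}

\begin{proof}
The set $K=\{h\in L^2(\gamma):|h|\le\lambda\}$ is closed, bounded and convex.
Hence the continuous convex function $h\mapsto\|A_\kappa^{-1/2}(f-h)\|_2^2$
attains its minimum over $K$ at some $g$. Put $u=A_\kappa^{-1}(f-g)$.
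Differentiating along the segment from $g$ to $h$ gives
\[
\Re\,(h-g,u)\le0,\qquad h\in K.
\]
Let $E=\{u\ne0\}$, and let $\sigma=u/|u|$ on $E$ and $\sigma=0$ elsewhere. The
choice $h=\lambda\sigma$ gives
$\int\big(\lambda|u|-\Re(g\bar u)\big)\dd\gamma\le0$. As $|g|\le\lambda$, the
integrand is nonnegative and so vanishes almost everywhere. This forces
$g=\lambda\sigma$ on $E$. Finally, Lemma~\ref{lem:key} applied to $u$ gives
\[
\int_{E^c}\big(|g|-|f|\big)\dd\gamma\le\int_{E^c}|f-g|\dd\gamma
\le\Re\int_E(f-g)\bar\sigma\dd\gamma\le\int_E\big(|f|-|g|\big)\dd\gamma,
\]
that is, $\|g\|_1\le\|f\|_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}
Let $f\in L^2(\gamma)$ and $s,\kappa>0$. Apply Proposition~\ref{prop:dec} with
$\lambda=s/\sqrt2$, and put $E=\{u\ne0\}$. Then
\[
R_\kappa f=R_\kappa g+\nabla u,\qquad
\gamma(E)\le\lambda^{-1}\|f\|_1,\qquad \|g\|_2^2\le\lambda\|f\|_1.
\]
The gradient of a function in $W^{1,1}_{\mathrm{loc}}$ vanishes almost
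everywhere on the zero set of that function \cite[Lemma~7.7]{GT}. Applying this
to the real and imaginary parts of $u$, we get $R_\kappa f=R_\kappa g$ almost
everywhere outside $E$. By Chebyshev's inequality and \eqref{eq:L2},
\[
\gamma(\{|R_\kappa f|>s\})\le\gamma(E)+\frac{2}{s^2}\|g\|_2^2
\le\Big(\frac1\lambda+\frac{2\lambda}{s^2}\Big)\|f\|_1
=\frac{2\sqrt2}{s}\|f\|_1.
\]
By \eqref{eq:L2} again, $R_\kappa f\to Rf$ almost everywhere along some
sequence $\kappa\to0$. Fatou's lemma gives \eqref{eq:weak} for
$f\in L^2(\gamma)$.

If $f\in L^1(\gamma)$, choose $f_j\in L^2(\gamma)$ tending to $f$ in
$L^1(\gamma)$. By the case just proved, $(Rf_j)$ is Cauchy in measure and its
limit does not depend on the choice of $(f_j)$. This limit defines $Rf$
linearly in $f$, and Fatou's lemma along a subsequence gives \eqref{eq:weak}.
\qed

\end{document}
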